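\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}

\title[A short proof of the log Calabi-Yau property]
{A short proof of the log Calabi-Yau property for klt varieties with a polarized endomorphism}
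\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polarized endomorphism of a normal projective variety $X$.
Broustet and Gongyo conjectured that $X$ is of Calabi-Yau type. Chang and Zhang
proved this for Gorenstein terminal 3-folds, and Yoshikawa then proved it for all
$\Q$-Gorenstein varieties. We give a short proof of the theorem of Chang and
Zhang, valid for klt varieties of any dimension. The normalized pushforwards of
the ramification divisor form a series of class $-K_X$ with log canonical partial
sums. We show that any such series can be replaced by a single log canonical
boundary, by a Carath\'eodory type argument in which $f$ plays no role. The proof
uses the Koll\'ar-Shokurov connectedness theorem and no minimal model program.
\end{abstract}

\subjclass[2020]{14E30, 14J17, 32H50}
\maketitle
\tableofcontents

\section{Introduction}

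The ground field $k$ is algebraically closed and has characteristic zero.

An endomorphism $f$ of a normal projective variety $X$ is called
{\it polarized} if there are an ample Cartier divisor $H$ and an integer $q>1$
with $f^*H\sim qH$. Such an $f$ is finite and surjective, and its ramification
divisor $R_f\ge 0$ satisfies $K_X\sim f^*K_X+R_f$. We say that $X$ is of
{\it Calabi-Yau type} if $(X,\Delta)$ is log canonical (lc) for some effective
$\Q$-divisor $\Delta\sim_{\Q}-K_X$. Toric varieties and abelian varieties, the
basic sources of polarized endomorphisms, have this property. Broustet and Gongyo
\cite[Conjecture 1.2]{BG17} expect it to hold in general.

\begin{conjecture}\label{conj:BG}
A normal projective variety with a polarized endomorphism is of Calabi-Yau type.
\end{conjecture}

They settled the surface case in \cite{BG17}. Smooth rationally connected
varieties were treated by Yoshikawa \cite{Y21}, smooth 3-folds by Meng
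\cite{M23}, and Gorenstein terminal 3-folds by Chang and Zhang
\cite[Theorem 1.2]{CZ25}. Recently, Yoshikawa \cite[Corollary 1.3]{Y26} proved
Conjecture \ref{conj:BG} for complex varieties which are $\Q$-Gorenstein or of
klt type, even for int-amplified endomorphisms.

Our purpose is to give a short proof of the theorem of Chang and Zhang. Terminal
singularities are klt, and we use nothing else about $X$.

\begin{theorem}[cf.~{\cite[Theorem 1.2]{CZ25}, \cite[Corollary 1.3]{Y26}}]\label{thm:main}
Let $X$ be a klt projective variety, for instance a Gorenstein terminal
projective 3-fold. If $X$ has a polarized endomorphism, then $X$ is of Calabi-Yau
type.
\end{theorem}

We start, as \cite{Y26} does, from the divisors
$$D_j=\frac{1}{(\deg f)^j}\,(f^j)_*R_f \qquad (j\ge 1).$$
A brief computation shows that $(X,D_1+\cdots+D_N)$ is lc for every $N$ and that
the classes of the $D_j$ add up to $-K_X$. So $\sum_jD_j$ would be the desired
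boundary if it were a finite sum. The new ingredient is the following result,
which involves no endomorphism. We write $[D]$ for the class of a $\Q$-Cartier
$\Q$-divisor $D$ in $\Pic(X)_{\Q}=\Pic(X)\otimes\Q$.

\begin{theorem}\label{thm:series}
Let $X$ be a klt projective variety, and $L,D_1,D_2,\dots$ $\Q$-Cartier
$\Q$-divisors on $X$ with all $D_j\ge0$. Assume:
\begin{enumerate}
\item $(X,D_1+\cdots+D_N)$ is lc for every $N$.
\item $[L]$ and all the $[D_j]$ lie in a finite-dimensional subspace $V$ of
$\Pic(X)_{\Q}$, and in $V\otimes\R$ we have $j^2[D_j]\to0$ and
$\sum_j[D_j]=[L]$.
\end{enumerate}
Then $(X,\Delta)$ is lc for some effective $\Q$-divisor $\Delta\sim_{\Q}L$.
\end{theorem}

The idea is to fix a point $x\in X$ and to vary the coefficients of the series.
Among the series $\sum_jt_jD_j$ of class $[L]$ which are lc at $x$ and obey a
growth bound, take the lexicographically largest. If too many $t_j$ were positive,
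the local equations of the corresponding $D_j$ would satisfy a polynomial
relation. Trading the smallest monomial of this relation for the others would give
a larger series. Hence the largest series is a finite sum, and Bertini's theorem
combines the divisors found at the various points $x$.

\begin{remark}\label{rem:compare}
We compare with the two earlier proofs.
\begin{enumerate}
\item The proof in \cite{CZ25} uses the structure theorem of \cite{Y21}, which
rests on the equivariant minimal model program, to reach a Fano type fibration
over an abelian variety. It then argues according to the dimension of the base,
with the canonical bundle formula, the classification of normal and non-normal del
Pezzo surfaces, and the smooth case \cite{M23}.
\item The proof in \cite{Y26} corrects a partial sum of $\sum_jD_j$ by a small
term. To see that the result is lc, it studies the non-klt locus of the current
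defined by the series, constructs divisorial eigenvaluations by volume
minimization and Xu's theorem \cite{X20}, extracts them on equivariant birational
models, and applies inversion of adjunction and induction on the dimension.
For klt $X$, Theorem \ref{thm:series} replaces all of these steps.
\item The method of \cite{Y26} yields more. It allows lc singularities, and it
proves Gongyo's conjecture that $(X,\frac{R_f}{q-1})$ is lc after iterating $f$
(see also Luo and Meng \cite{LM26} for $\mathbb{P}^2$). We do not reprove these
statements.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:credit}
The series $\sum_jD_j$ and the log canonicity of its partial sums are in
\cite[Section 3.1]{Y26}; pushing a boundary forward in this way goes back at least
to Fujino and Gongyo \cite[Lemma 1.1]{FG12}. Lemma \ref{lem:minimax} is a special
case of the summation formula for multiplier ideals of Jow and Miller
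\cite[Corollary 2]{JM08}, which extends formulas of Musta\c{t}\u{a} \cite{Mu02}
and Takagi \cite{T06}. We include proofs of what we need from these papers. The
proof of Theorem \ref{thm:series} is modelled on that of Carath\'eodory's theorem
in convex geometry, with algebraic dependence in place of linear dependence.
Eliminating an extreme monomial of a relation is the familiar device of Gr\"obner
basis theory.
\end{remark}

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:push} deduces
Theorem \ref{thm:main} from Theorem \ref{thm:series}. The latter is proved in
Section \ref{sec:series}, which is independent of Section \ref{sec:push}.

\section{Preliminaries}\label{sec:prelim}

Our terminology for singularities of pairs is that of \cite{KM98}.

\begin{convention}
Let $X$ be a normal variety with $K_X$ $\Q$-Cartier.
\begin{enumerate}
\item Points of $X$ are closed points.
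\item For a prime divisor $E$ over $X$, $A(E)=a(E,X,0)+1$ is its
{\it log discrepancy}. Thus $X$ is klt if and only if $A(E)>0$ for all $E$.
\item For a $\Q$-Cartier $\Q$-divisor $D$ on $X$, $\ord_ED$ is the coefficient of
$E$ in the pullback of $D$.
\item For $x\in X$, $\EE_x$ is the set of prime divisors over $X$ whose center on
$X$ contains $x$.
\end{enumerate}
\end{convention}

\subsection{Singularities of pairs}\label{subsec:pairs}
Let $\Delta\ge0$ be a $\Q$-Cartier $\Q$-divisor. Then $(X,\Delta)$ is lc near $x$
if and only if $\ord_E\Delta\le A(E)$ for all $E\in\EE_x$. By
\cite[Corollary 2.31]{KM98}, it is enough to test the finitely many $E\in\EE_x$
which are components of the simple normal crossing (snc) divisor on a given log
resolution.

The next theorem is a consequence of Kawamata-Viehweg vanishing.

\begin{theorem}[Koll\'ar-Shokurov, {\cite[Theorem 5.48]{KM98}}]\label{thm:conn}
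Let $\pi:Y\to X$ be a proper birational morphism with $Y$ smooth and $X$ normal.
Let $\Gamma$ be a $\Q$-divisor on $Y$ with snc support such that
$\pi_*\Gamma\ge0$ and $-(K_Y+\Gamma)$ is $\pi$-nef. Then the union of the
components of $\Gamma$ with coefficient $\ge1$ meets each fiber of $\pi$ in a
connected (possibly empty) set.
\end{theorem}

An lc member of a $\Q$-linear system may be sought one point at a time.

\begin{lemma}\label{lem:bertini}
Let $X$ be a klt projective variety and $L$ a $\Q$-Cartier $\Q$-divisor. Suppose
that for each $x\in X$ there is an effective $\Delta_x\sim_{\Q}L$ with
$(X,\Delta_x)$ lc near $x$. Then $(X,\Delta)$ is lc for some effective
$\Delta\sim_{\Q}L$.
\end{lemma}

\begin{proof}
By quasi-compactness, there are effective $\Delta_1,\dots,\Delta_s\sim_{\Q}L$ such
that near each point of $X$ some $(X,\Delta_i)$ is lc. Choose an integer $m>0$
such that the $m\Delta_i$ are linearly equivalent Cartier divisors, and let
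$\Lambda$ be the linear system they span. Take a log resolution $\pi:Y\to X$ such
that $\pi^*\Lambda$ is the sum of a free system and a fixed divisor $F$, and such
that $F$ and the exceptional locus are supported on an snc divisor $\Sigma$. Every
component $E$ of $\Sigma$ satisfies
$$\ord_EF\le m\min_i\ord_E\Delta_i\le mA(E).$$
For general $G\in\Lambda$, Bertini's theorem gives $\pi^*G=F+M$ with $M+\Sigma$
reduced and snc. Hence $(X,\frac1mG)$ is lc.
\end{proof}

\subsection{Polarized endomorphisms}
The polarization enters only through the following fact.

\begin{lemma}\label{lem:roots}
Let $f$ be a polarized endomorphism of a normal projective variety $X$, and $D$ a
$\Q$-Cartier $\Q$-divisor. Then $p(f^*)[D]=0$ in $\Pic(X)_{\Q}$ for some monic
$p\in\Z[T]$ all of whose complex roots have modulus $>1$.
\end{lemma}

\begin{proof}
The data, including the relation $f^*H\sim qH$, are defined over an algebraically
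closed subfield of $k$ which embeds in $\CC$. Whether a line bundle on a
projective variety is trivial does not change under extension of the ground field.
So we may assume $k=\CC$.

By \cite[Lemmas 2.1 and 2.3]{NZ10}, the eigenvalues of $f^*$ have modulus $q$ on
$\NS(X)\otimes\R$, and modulus $\sqrt q$ on $H^1(X,\OO_X)$. As $X$ is normal,
$\Pic^0(X)$ is an abelian variety, the quotient of $H^1(X,\OO_X)$ by a lattice.
Let $p_0$ and $p_1$ be the characteristic polynomials of $f^*$ on this lattice and
on $\NS(X)/\text{torsion}$. Their roots have modulus $\sqrt q$ and $q$,
respectively. By the Cayley-Hamilton theorem, $p_1(f^*)$ maps $\Pic(X)_{\Q}$ into
$\Pic^0(X)\otimes\Q$, and $p_0(f^*)$ kills the latter. Take $p=p_0p_1$.
\end{proof}

\section{Pushforwards of the ramification divisor; Proof of Theorem \ref{thm:main}}
\label{sec:push}

Throughout this section, {\it $f$ is a polarized endomorphism of a klt projective
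variety $X$}. Note that $R_f\sim K_X-f^*K_X$ is $\Q$-Cartier. For a $\Q$-divisor
$D$ on $X$, put
$$PD=\frac{1}{\deg f}\,f_*D .$$
The operator $P$ preserves effectivity and $\Q$-linear equivalence, and $Pf^*D=D$.

\begin{lemma}[cf.~{\cite[Lemma 1.1]{FG12}, \cite[Section 3.1]{Y26}}]\label{lem:push}
Let $D\ge0$ be a $\Q$-Cartier $\Q$-divisor. Then:
\begin{enumerate}
\item $PD$ is $\Q$-Cartier.
\item If $(X,D)$ is lc, then so is $(X,P(R_f+D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Cartier divisor is principal near any finite set of points. So, if $mD$ is
Cartier, each point of $X$ has a neighborhood $U$ with $mD=\ddiv(g)$ on
$f^{-1}(U)$ for some $g$. Then $mf_*D=\ddiv(\Nm g)$ on $U$, where $\Nm$ is the
norm of the field extension given by $f$.

(2) Let $E$ be a prime divisor on a normal birational model $Y$ over the target of
$f$. Normalizing $Y$ in the function field of the source, we get a birational
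model $Y'$ over the source and a finite morphism $Y'\to Y$. Let $F_i\subseteq Y'$
be the prime divisors above $E$, with ramification indices $e_i$ and degrees $d_i$
over $E$, so that $\sum_id_ie_i=\deg f$. We have
$$\ord_E(\Nm g)=\sum_id_i\ord_{F_i}g,\qquad e_iA(E)=A(F_i)+\ord_{F_i}R_f .$$
The first equality is the usual formula for the valuation of a norm. The second is
the Hurwitz formula for $Y'\to Y$ along $F_i$; see the proof of
\cite[Proposition 5.20]{KM98}. Since $\ord_{F_i}D\le A(F_i)$, they give
$$\ord_Ef_*(R_f+D)=\sum_id_i\ord_{F_i}(R_f+D)\le\sum_id_ie_iA(E)=(\deg f)A(E).$$
Thus $\ord_EP(R_f+D)\le A(E)$ for every $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the assumptions of Theorem \ref{thm:series} for $L=-K_X$ and
$D_j=P^jR_f$. The $D_j$ are effective, and they are $\Q$-Cartier by Lemma
\ref{lem:push} (1). The partial sums $S_N=D_1+\cdots+D_N$ satisfy $S_0=0$ and
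$S_{N+1}=P(R_f+S_N)$. So every $(X,S_N)$ is lc by Lemma \ref{lem:push} (2).

Let $V\subseteq\Pic(X)_{\Q}$ be the span of the $(f^*)^i[K_X]$, $i\ge0$. By Lemma
\ref{lem:roots}, $V$ is finite-dimensional and all eigenvalues of $f^*|_V$ have
modulus $>1$. Since $Pf^*$ is the identity, $P$ acts on $V$ as the inverse of
$f^*|_V$. Hence $P^j|_V\to0$ exponentially fast. Now
$$[D_j]=P^j[K_X]-P^{j-1}[K_X]\in V,$$
so $j^2[D_j]\to0$, and the series $\sum_j[D_j]$ telescopes to $-[K_X]$. Theorem
\ref{thm:series} provides an effective $\Delta\sim_{\Q}-K_X$ with $(X,\Delta)$ lc.
\end{proof}

\section{From a series to a finite sum; Proof of Theorem \ref{thm:series}}
\label{sec:series}

We first show that, in a klt condition, an ideal can be replaced by a convex
combination of the divisors of its generators.

\begin{lemma}[cf.~{\cite[Corollary 2]{JM08}}]\label{lem:minimax}
Let $x$ be a point of a klt variety $X$, $B\ge0$ a $\Q$-Cartier $\Q$-divisor,
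$c\ge0$ a rational number, and $h_1,\dots,h_s\in\OO_{X,x}$ nonzero elements.
Suppose that
$$\ord_EB+c\min_i\ord_Eh_i<A(E)\quad\text{for all }E\in\EE_x .$$
Then there are $\lambda_1,\dots,\lambda_s\ge0$ with $\sum_i\lambda_i=1$ such that
$$\ord_EB+c\sum_i\lambda_i\ord_Eh_i<A(E)\quad\text{for all }E\in\EE_x .$$
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Shrink $X$ so that the
$h_i$ are regular. Let $\pi:Y\to X$ be a log resolution of $(X,B)$ and of the three
ideals
$$(h_1,\dots,h_s),\qquad(h_1,\dots,h_{s-1}),\qquad(h_s).$$
Write their inverse images as $\OO_Y(-C)$, $\OO_Y(-C-G_0)$ and $\OO_Y(-C-G_1)$.
The first ideal is the sum of the other two, so $G_0$ and $G_1$ are effective with
disjoint supports. For $\tau\in[0,1]$, define $\Gamma_\tau$ by
$$K_Y+\Gamma_\tau=\pi^*(K_X+B)+c\,\bigl(C+(1-\tau)G_0+\tau G_1\bigr).$$
Let $Z_\tau$ be the set of points of $\pi^{-1}(x)$ lying on a component of
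$\Gamma_\tau$ with coefficient $\ge1$. By the hypothesis,
$$(*)\hskip 1pc Z_\tau\subseteq\Supp\bigl((1-\tau)G_0+\tau G_1\bigr).$$
Both divisors $-(C+G_i)$ are $\pi$-nef, and $\pi_*\Gamma_\tau\ge0$. So $Z_\tau$ is
connected for rational $\tau$, by Theorem \ref{thm:conn}.

For $i=0,1$, let $I_i$ be the set of $\tau\in[0,1]$ such that $Z_\tau$ meets
$\Supp G_i$. The coefficients of $\Gamma_\tau$ are affine functions of $\tau$
defined over $\Q$, so $I_i$ is a finite union of closed intervals with rational
endpoints. By the connectedness of $Z_\tau$, the sets $I_0$ and $I_1$ share no
rational point, hence they are disjoint. Also $1\notin I_0$ and $0\notin I_1$ by
$(*)$. As $[0,1]$ is connected, the open subset $[0,1]\setminus(I_0\cup I_1)$ is
nonempty. Pick a rational $\tau$ in it.

Then $Z_\tau=\varnothing$, so the snc sub-pair $(Y,\Gamma_\tau)$ has positive log
discrepancies near $\pi^{-1}(x)$, by \cite[Corollary 2.31]{KM98}. This means that
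$$\ord_E\bigl(B+c\tau\ddiv(h_s)\bigr)+c(1-\tau)\min_{i<s}\ord_Eh_i<A(E)
\quad\text{for all }E\in\EE_x .$$
Now apply the induction hypothesis to $B+c\tau\ddiv(h_s)$, $c(1-\tau)$ and
$h_1,\dots,h_{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Fix $x\in X$. By Lemma \ref{lem:bertini}, it suffices to find an effective
$\Delta_x\sim_{\Q}L$ with $(X,\Delta_x)$ lc near $x$. Let $n=\dim X$ and identify
$V$ with $\Q^r$. We order real sequences lexicographically: $t\prec t'$ if the
first nonzero entry of $t'-t$ is positive.

\medskip
\textbf{Step 1.} {\it An extremal series.}
Let $Q$ be the set of sequences $t=(t_j)_{j\ge1}$ of non-negative real numbers
such that
\begin{enumerate}
\item[(a)] $\sum_jt_j/j^2\le2$;
\item[(b)] $\sum_jt_j[D_j]=[L]$ in $\R^r$;
\item[(c)] $\sum_jt_j\ord_ED_j\le A(E)$ for all $E\in\EE_x$.
\end{enumerate}
By the assumptions, $(1,1,\dots)\in Q$.

We claim that $Q$ is closed in the compact product space $\prod_j[0,2j^2]$.
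Conditions (a) and (c) are closed, because the terms are non-negative and so the
inequalities can be tested on finite partial sums. Under (a) we have
$$\sum_{j>N}t_j\|[D_j]\|\le2\sup_{j>N}j^2\|[D_j]\|,$$
and the right side tends to $0$ as $N\to\infty$. Thus the series in (b) converges
uniformly on the set defined by (a), and its sum is continuous there. This proves
the claim.

Put $Q_0=Q$, and let $Q_j$ be the subset of $Q_{j-1}$ where $t_j$ is maximal. These
nested nonempty compact sets have a common point $t$, which is the
lexicographically largest element of $Q$. In Steps 2 and 3 we show that {\it at
most $n+r+1$ entries of $t$ are positive}. Suppose instead that $t_j>0$ for all
$j$ in a set $J$ of $n+r+2$ indices.

\medskip
\textbf{Step 2.} {\it A relation among local equations.}
Choose an integer $m>0$ such that, for all $j\in J$, we have $mD_j=\ddiv(g_j)$ near
$x$ with $0\ne g_j\in\OO_{X,x}$, and
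$$u_j:=m\,\bigl([D_j],\,1/j^2\bigr)\in\Z^{r+1}.$$
Let $z=(z_1,\dots,z_{r+1})$ be indeterminates. The field $k(X)(z)$ has
transcendence degree $n+r+1$ over $k$. So the $n+r+2$ elements $g_jz^{u_j}$,
$j\in J$, satisfy a nontrivial polynomial relation over $k$. In this relation,
collect the terms which involve one and the same monomial in $z$. We obtain a
$k$-linear relation, with nonzero coefficients, among monomials
$$h_i=\prod_{j\in J}g_j^{\alpha_{ij}}\qquad(0\le i\le s)$$
whose exponent vectors $\alpha_i=(\alpha_{ij})_j\in\Z_{\ge0}^J$ are distinct and
satisfy
$$(**)\hskip 1pc\sum_{j\in J}\alpha_{ij}u_j=\sum_{j\in J}\alpha_{0j}u_j
\qquad(1\le i\le s).$$
Here $s\ge1$, since $h_0\ne0$. Extend the $\alpha_i$ by zero to sequences, and
number them so that $\alpha_0\prec\alpha_i$ for all $i\ge1$. As $h_0$ is a linear
combination of $h_1,\dots,h_s$, every $E\in\EE_x$ satisfies
$$\min_{i\ge1}\ord_Eh_i\le\ord_Eh_0=m\sum_j\alpha_{0j}\ord_ED_j .$$

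\medskip
\textbf{Step 3.} {\it Trading $h_0$ for $h_1,\dots,h_s$.}
Since $t_j>0$ for $j\in J$, there is a rational $\epsilon>0$ such that
$b:=t-\epsilon m\alpha_0$ has non-negative entries. By (c) and the last inequality,
$$\sum_jb_j\ord_ED_j+\epsilon\min_{i\ge1}\ord_Eh_i\le A(E)
\quad\text{for all }E\in\EE_x .$$
For $N\ge1$ put
$$B_N=\Bigl(1-\frac1N\Bigr)\sum_{j\le N}\frac{\lfloor Nb_j\rfloor}{N}D_j,
\qquad c_N=\Bigl(1-\frac1N\Bigr)\epsilon .$$
Then $\ord_EB_N+c_N\min_{i\ge1}\ord_Eh_i\le(1-\frac1N)A(E)<A(E)$, because $X$ is
klt. Lemma \ref{lem:minimax} gives a point $\lambda^{(N)}$ of the standard simplex
in $\R^s$ with
$$\ord_EB_N+c_N\sum_{i\ge1}\lambda_i^{(N)}\ord_Eh_i<A(E)
\quad\text{for all }E\in\EE_x .$$
Pass to a subsequence along which $\lambda^{(N)}$ converges, say to $\lambda$. Fix
$E$ and $M$, discard the terms of $B_N$ with $j>M$, and let first $N\to\infty$ and
then $M\to\infty$. We get
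$$\sum_jb_j\ord_ED_j+\epsilon\sum_{i\ge1}\lambda_i\ord_Eh_i\le A(E)
\quad\text{for all }E\in\EE_x .$$
This is condition (c) for the non-negative sequence
$$t':=b+\epsilon m\sum_{i\ge1}\lambda_i\alpha_i
=t+\epsilon m\sum_{i\ge1}\lambda_i(\alpha_i-\alpha_0).$$
By $(**)$, the sums in (a) and (b) are the same for $t'$ as for $t$. Hence
$t'\in Q$. But each $\alpha_i-\alpha_0$ is lexicographically positive, and so is any
convex combination of them. Thus $t\prec t'$, contradicting the choice of $t$.

\medskip
\textbf{Step 4.} {\it Rational coefficients.}
We now know that $J_0=\{j\mid t_j>0\}$ is finite. Fix a log resolution of
$(X,\sum_{j\in J_0}D_j)$. Consider the subset of $\R_{\ge0}^{J_0}$ defined by (b)
and by the inequalities (c) for those $E\in\EE_x$ which are components of the snc
divisor on this resolution. It is a polyhedron defined over $\Q$, and it contains
$t$. So it contains a rational point $(a_j)_{j\in J_0}$. The effective
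$\Q$-divisor $\Delta_x=\sum_{j\in J_0}a_jD_j$ satisfies $\Delta_x\sim_{\Q}L$ by
(b), and $(X,\Delta_x)$ is lc near $x$ by \S\ref{subsec:pairs}, as required.
\end{proof}

\end{document}
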